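\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Om}{\Omega}
\newcommand{\vp}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{\,\mathrm{d}}

\title[Time dependent exponents]{Non-uniqueness under the Energy Equality for Time Dependent Exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct an exponent, without a Lavrentiev gap, for which the evolutionary $p(x,t)$-Laplace equation has two bounded solutions with the same smooth data, both obeying the energy equality. A third solution loses energy. In particular, neither the $W$-solutions nor the $H$-solutions of Alkhutov and Zhikov are unique.
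\end{abstract}

\maketitle

\section{Introduction}

This paper is about uniqueness for the problem
\begin{equation}\label{eq:problem}
u_t=\operatorname{div}\bigl(|\nabla u|^{p(x,t)-2}\nabla u\bigr)
\quad\text{in }\Om_T=\Om\times(0,T),\qquad u(\cdot,0)=u_0,
\end{equation}
with zero lateral boundary values. The operator is strictly monotone, and the equation makes sense under the sole
\[
\textsf{Assumption:}\quad p\text{ is measurable},\quad 1<\alpha\le p(x,t)\le\beta<\infty .
\]
There are two energy spaces: the space $W$ of functions with $|\nabla u|^p$ integrable, and the closure $H$ of the smooth functions in $W$. They can differ, as Zhikov discovered \cite{Zhi95}, and so one speaks of $W$-solutions and $H$-solutions. Alkhutov and Zhikov \cite{AZ10} proved that both exist for every exponent as above; see also \cite{ZP10}.

If $p$ does not depend on time, the theory of monotone operators gives one solution in each of the two spaces, and it obeys the \emph{energy equality}
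\begin{equation}\label{eq:energy}
\frac12\int_\Om u(x,t)^2\ud x+\int_0^t\!\!\int_\Om|\nabla u|^p\ud x\ud t'=\frac12\int_\Om u_0^2\ud x .
\end{equation}
For time dependent exponents, uniqueness and \eqref{eq:energy} were proved under log-H\"older continuity in \cite{DNR12} and \cite{AZ14}. Bul\'i\v{c}ek, Gwiazda and Skrzeczkowski \cite{BGS21} later needed this continuity in the space variable only. For a general exponent the existence theory leaves two questions. Is the $W$-solution, or the $H$-solution, unique? Does it obey \eqref{eq:energy}? To our knowledge both have remained open.

We answer both in the negative, and we show that imposing \eqref{eq:energy} does not restore uniqueness. For every $\beta>2$ and in every dimension we construct an exponent with the two values $2$ and $\beta$, for which $H=W$. It is locally a step function outside a compact null set $S$. On small neighbourhoods of $S$ we replace the exponent by a constant, solve the resulting problem, and let the neighbourhoods shrink. For a suitable $u_0\in C_0^\infty(\Om)$, three constants give three limits:
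\begin{itemize}
\item \textsf{the insulated solution} $u^-$, from the constant $2$;
\item \textsf{the conducting solution} $u^+$, from the constant $\beta$;
\item \textsf{the dissipative solution} $u^\circ$, from one particular constant in between.
\end{itemize}
Each of them is bounded, continuous in time with values in $L^2(\Om)$, and at the same time a $W$-solution and an $H$-solution. We prove that $u^-\ne u^+$, that \emph{both obey \eqref{eq:energy} at every instant}, and that $u^\circ$ loses a positive amount of energy (Theorem~\ref{thm:main}). They are also variational solutions, so these are not unique either (Corollary~\ref{cor:variational}).

The mechanism is the following. At large gradients, a region with $p=2$ conducts much worse than a region with $p=\beta$. We put thin \emph{walls} with $p=2$ in the way of the flux. During short \emph{windows} of time the walls are removed, except for a family of thinner walls, which have their own windows, and so on. The equation does not decide whether anything crosses the limiting set $S$.

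The alternation of finer and finer layers is modelled on the staircase laminates of Faraco \cite{Far03}. Cantor sets were used to produce gaps $H\neq W$ by Balci, Diening and Surnachev \cite{BDS20}. For linear equations in one space dimension, Dong and Li \cite{DL26} have used coefficients that are singular on a compact null set to disprove Sobolev estimates. Our proof of \eqref{eq:energy} rests on Widman's hole filling \cite{Wid71}, once in time and once in space. Our exponent is discontinuous, and we make no claim about continuous ones. Its oscillation in time is essential, see Proposition~\ref{prop:monotone}.

\section{Preliminaries}

Let $\Om\subset\R^n$ be a bounded smooth domain. The space $W$ consists of the functions in $L^\alpha(0,T;W_0^{1,\alpha}(\Om))$ for which $|\nabla u|^p$ is integrable over $\Om_T$. Convergence $u_k\to u$ in $W$ means that $\iint|\nabla u_k-\nabla u|^p\to0$. The space $H$ is the closure of $C_0^\infty(\Om_T)$ in $W$. We write $p'=p/(p-1)$.

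\begin{defi}\label{def:solution}
Let $u_0\in L^2(\Om)$. A function $u\in W\cap L^\infty(0,T;L^2(\Om))$ is a \emph{$W$-solution} of \eqref{eq:problem} if
\begin{equation}\label{eq:weak}
\iint_{\Om_T}\bigl(u\vp_t-|\nabla u|^{p-2}\nabla u\cdot\nabla\vp\bigr)+\int_\Om u_0\,\vp(\cdot,0)=0
\end{equation}
for every $\vp\in W$ with $\vp_t\in L^2(\Om_T)$ and $\vp(\cdot,T)=0$. It is an \emph{$H$-solution} if $u\in H$ and \eqref{eq:weak} holds for every $\vp\in C_0^\infty(\Om\times[0,T))$.
\end{defi}

The classes of test functions vary somewhat in the literature. Our solutions belong to $H=W$ and satisfy \eqref{eq:weak} for the larger of the two classes, hence for every class in between. The equation then also holds in the dual space of $W$.

We shall work with radial functions. Take $\Om=(1,2)$ if $n=1$, and
\begin{equation}\label{eq:annulus}
\Om=\{y\in\R^n:1<|y|^n<n+1\}\quad\text{if } n\ge2 .
\end{equation}
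From here up to Section~\ref{sec:special}, the letter $x$ stands for the variable $(|y|^n-1)/n\in(0,1)$. Then $\mathrm dy$ is a constant multiple of $\mathrm dx$, and $|\nabla u|=\kappa|u_x|$, where $\kappa=|y|^{n-1}\in[1,n+1]$. If $p$ and $u$ are radial, a test function can be replaced by its spherical mean, which is again admissible by Jensen's inequality. Thus it suffices to study
\begin{equation}\label{eq:oned}
u_t=\Phi_x,\qquad \Phi=\kappa^p|u_x|^{p-2}u_x,\qquad u(0,t)=u(1,t)=0
\end{equation}
in $Q=(0,1)\times(0,T)$. The energy density is $\Phi u_x$. For $2\le p\le\beta$ we have
\[
|u_x|^p\le\Phi u_x,\qquad |\Phi|^{p'}\le C\,\Phi u_x .
\]
We write $\|\cdot\|$ for the norm of $L^2(0,1)$.

We call an exponent with values in $[2,\beta]$ \emph{layered} if $(0,T)$ splits into finitely many intervals, in each of which $p$ is a step function of $x$ alone. In such an interval \eqref{eq:oned} is the gradient flow in $L^2(0,1)$ of the convex, lower semicontinuous functional $\int p^{-1}|\kappa v'|^p\ud x$. Applying \cite[Th\'eor\`eme 3.2]{Bre73} in one interval after the other, we get the following.

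\begin{lem}\label{lem:layered}
For a layered exponent and $u_0\in L^2(0,1)$ there is a unique $u\in C([0,T];L^2(0,1))$ with $u(\cdot,0)=u_0$ and these properties. Away from finitely many instants, $u$ is locally Lipschitz in time with values in $L^2(0,1)$. For almost every $t$ we have $u(\cdot,t)\in H_0^1(0,1)$, $\Phi(\cdot,t)\in H^1(0,1)$ and $u_t=\Phi_x$.
\end{lem}

For this solution we may multiply the equation by a function and integrate by parts at almost every instant. In particular it obeys the energy equality, it satisfies \eqref{eq:weak} for all the test functions in Definition~\ref{def:solution}, and $|u|\le\sup|u_0|$.

\section{Layered exponents}

We now build the exponent and its layered approximations. Fix $\beta>2$ and a function $g\in C_0^\infty(0,1)$ with $\|g\|=1$. The initial datum will be $u_0=\Lambda g$ with $\Lambda\ge1$.

Since $\beta>2$, we can choose $q$ with $\frac34\beta-\frac12<q<\beta-1$, and then $\theta$ and $s$ with
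\begin{equation}\label{eq:exponents}
\tfrac32\beta-1<\theta<2q,\qquad q<s<\min\{\beta-1,q^2\}.
\end{equation}
Observe that $q>1$ and $\theta>\beta>q$. For $k\ge1$ put
\[
b_k=b^{q^k},\quad a_k=b_k^s,\quad B_k=b_1\cdots b_k,\quad A_k=a_1\cdots a_k=B_k^s,
\]
and let $A_0=1$. By \eqref{eq:exponents} we can fix $b\ge10$ so large that
\begin{equation}\label{eq:ratios}
b_{k+1}\le\tfrac12a_k,\qquad a_k^{\beta'-1}\le\tfrac12b_k\qquad(k\ge1).
\end{equation}

Three more parameters are fixed in Proposition~\ref{prop:separate}, in this order: a small $\sigma_1<\min\{1,T\}$, a large $\Lambda$, and a large $R$. The constants $C$ do not depend on them, nor on the indices $i,j,k$. Write $R_k=R^{q^k}$.

Let $K_1=[0,1]$ and $T_0=[0,\sigma_1]$. We regard $T_0$ as the only time cell of generation $1$, and let $T_1$ be the concentric closed interval of length $\tau_1=\sigma_1/a_1$. For $k\ge2$ we proceed as follows.
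\begin{itemize}
\item Divide each interval of $K_{k-1}$ into equal \emph{space cells of generation $k$}, of length $\lambda_k\in[\frac12R_k^{-1},R_k^{-1}]$. From each cell keep the concentric closed interval of length $\ell_k=\lambda_k/b_k$. The union of these \emph{walls} is $K_k$.
\item Divide each interval of $T_{k-1}$ into equal \emph{time cells of generation $k$}, of length $\sigma_k\in[\frac12R_k^{-\theta},R_k^{-\theta}]$. From each cell keep the concentric closed interval of length $\tau_k=\sigma_k/a_k$. The union of these \emph{windows} is $T_k$.
\end{itemize}
Notice that $A_{k+1},B_{k+1}\le R_k^\nu$ with $\nu=C/\log R$. Hence for large $R$ the intervals to be divided are longer than $R_k^{-1}$ and $R_k^{-\theta}$, respectively, and the divisions are possible. We have
\[
|K_k|=b_1/B_k,\qquad |T_k|=\sigma_1/A_k .
\]

Let $2K_k$ and $2T_k$ be the sets obtained by doubling each wall and each window about its centre. A doubled interval lies in the middle third of its cell. Choose smooth functions $\xi_k(x)$, $k\ge2$, and $\chi_k(t)$, $k\ge1$, with values in $[0,1]$, such that
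\begin{gather*}
\xi_k=1\text{ on }K_k,\quad \operatorname{spt}\xi_k\subset2K_k,\quad |\xi_k'|\le C\ell_k^{-1},\quad|\xi_k''|\le C\ell_k^{-2},\\
\chi_k=1\text{ on }T_k,\quad \operatorname{spt}\chi_k\subset2T_k,\quad |\chi_k'|\le C\tau_k^{-1}.
\end{gather*}
For $j\ge2$ set
\[
\eps_j=\sum_{i\ge j}\sigma_iA_i\ell_i^{-2},\qquad \delta_j=(\lambda_j\sigma_j)^{2-\beta}\eps_j^\beta .
\]

\begin{lem}\label{lem:scales}
We have $\eps_2\to0$ as $R\to\infty$. If $R$ is large, then
\begin{enumerate}
\item[(i)] $\lambda_{k+1}^2B_{k+1}\le\tau_k$ for all $k\ge1$;
\item[(ii)] $\delta_j\to0$ as $j\to\infty$;
\item[(iii)] $\sigma_{k-1}A_k/\ell_k\to0$ and $A_{k-2}/B_k\to0$ as $k\to\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
For $k\ge2$ the quantities $\eps_k$, $\lambda_{k+1}^2B_{k+1}/\tau_k$, $\delta_k$ and $\sigma_kA_{k+1}/\ell_{k+1}$ are bounded, up to a factor $CR_k^{C\nu}$, by
\[
R_k^{2-\theta},\qquad R_k^{\theta-2q},\qquad R_k^{3\beta-2-2\theta},\qquad R_k^{q-\theta}.
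\]
All four exponents are negative, and $\nu\to0$ as $R\to\infty$. The case $k=1$ of (i) holds because $\tau_1$ and $B_2$ do not depend on $R$. Finally, $\log A_{k-2}/\log B_k\to s/q^2<1$.
\end{proof}

\begin{defi}\label{def:exponent}
The exponent is
\[
p=2\quad\text{on }\bigcup_{k\ge1}K_k\times(T_{k-1}\setminus T_k),\qquad p=\beta\quad\text{elsewhere}.
\]
For $\gamma\in\{2,\,1+s,\,\beta\}$ and $k\ge2$, let $p_k=\gamma$ on $K_k\times T_k$ and $p_k=p$ elsewhere.
\end{defi}

The set $S$ of the introduction is $\bigcap_k(K_k\times T_k)$. Directly from the definition,
\begin{equation}\label{eq:values}
p=2\ \text{ on }K_i\times(T_0\setminus T_i),\qquad
p=\beta\ \text{ on }([0,1]\setminus K_{i+1})\times T_i .
\end{equation}
Each $p_k$ is layered. Let $u_k$ be the solution from Lemma~\ref{lem:layered} with the exponent $p_k$ and the datum $u_0=\Lambda g$, and let $\Phi_k$ be its flux. The dependence on $\gamma$ is suppressed. For $E\subset\overline Q$ write
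\[
D_k(E)=\iint_E\Phi_k\,\partial_xu_k .
\]
By the energy equality, $D_k(Q)\le\frac12\Lambda^2$.

\begin{lem}\label{lem:limit}
Along a subsequence, $u_k\to u$ in $C([0,T];L^2(0,1))$, where $u\in W$ and $|u|\le\sup|u_0|$. Let $\Phi$ be the flux of $u$ for the exponent $p$. Then $\partial_xu_k\to u_x$ almost everywhere and $\Phi_k\to\Phi$ in $L^1(Q)$. For each $j\ge2$, on both of the sets
\begin{equation}\label{eq:goodsets}
([0,1]\setminus2K_j)\times(0,T),\qquad [0,1]\times((0,T)\setminus T_j)
\end{equation}
the functions $|\partial_xu_k-u_x|^p$, $|\Phi_k-\Phi|^{p'}$ and $\Phi_k\partial_xu_k-\Phi u_x$ tend to zero in $L^1$.
\end{lem}

\begin{proof}
The $u_k$ are uniformly bounded, and bounded in $L^2(0,T;H_0^1)$. The $\Phi_k$ are bounded in $L^{\beta'}(Q)$. By the Aubin--Lions lemma \cite{Sim87} a subsequence converges in $L^2(Q)$, and hence in $L^\beta(Q)$.

Let $k,l\ge j$. Then $p_k=p_l=p$ where $\xi_j\ne1$. Multiply the difference of the two equations by $(1-\xi_j)(u_k-u_l)$. Since $p\ge2$, strong monotonicity gives
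\begin{multline*}
\sup_t\int_0^1(1-\xi_j)|u_k-u_l|^2+\iint_Q(1-\xi_j)|\partial_x(u_k-u_l)|^p\\
\le C\iint_Q|\Phi_k-\Phi_l|\,|u_k-u_l|\,|\xi_j'|,
\end{multline*}
and the right-hand side tends to zero as $k,l\to\infty$. This proves the assertions on the first set in \eqref{eq:goodsets}. As $|2K_j|\to0$ and the $u_k$ are bounded, it also proves the convergence in $C([0,T];L^2)$.

For a further subsequence $\partial_xu_k\to u_x$ almost everywhere. Then $u\in W$ by Fatou's lemma, and $\Phi_k\to\Phi$ in $L^1(Q)$ by the bound in $L^{\beta'}$.

The set $(0,T)\setminus T_j$ is a finite union of intervals $(t',t'')$, in which $p_k=p_l=p$. There
\[
\int_{t'}^{t''}\!\!\int_0^1|\partial_x(u_k-u_l)|^p\le C\|u_k(t')-u_l(t')\|^2\to0 .
\]
This settles the second set.
\end{proof}

We denote the limits for $\gamma=2$, $1+s$, $\beta$ by $u^-$, $u^\circ$, $u^+$.

\section{Comparison functions}

The first construction moves the gradient of a given function into the walls, where it costs little energy.

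\begin{lem}\label{lem:walls}
Let $1\le j<k$, let $J=[t_1,t_2]$ be a time cell of generation $j$, and let $t_0$ lie in the first third of $J$. Suppose that $v=u_k(\cdot,t_0)\in H_0^1(0,1)$ and that $e=\int_0^1|v'|^{p(x,t_0)}\ud x$ is finite. Then there is a function $z$ such that
\[
\sup_{t_0<t<t_2}\|u_k(t)-z(t)\|^2+D_k\bigl([0,1]\times(t_0,t_2)\bigr)\le C\sigma_je+C\mathcal R,
\]
where $\mathcal R=0$ if $\gamma=2$, and $\mathcal R=\iint_{K_k\times(T_k\cap J)}|\Phi_kz_x|$ otherwise. If $j=1$ and $t_0=0$, then $|z-u_0|\le C\Lambda\lambda_2$ and $|z_x|\le C\Lambda B_k$.
\end{lem}

\begin{proof}
We have $p(\cdot,t_0)=2$ on $K_j$, and $p=\beta$ on $([0,1]\setminus K_j)\times J$. Put $N^2=\int_{K_j}|v'|^2\le e$.

Let $v_j$ agree with $v$ outside $K_j$ and at the endpoints of the space cells of generation $j+1$, and be affine in these cells. For $i>j$ let $v_i$ have the same values outside $K_j$ and at those endpoints, with
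\[
v_i'=\frac{B_i}{B_j}\,1_{K_i}\,v_j'\quad\text{in }K_j .
\]
This is consistent, because $K_i$ occupies the fraction $B_j/B_i$ of each such cell. Poincar\'e's and Jensen's inequalities give
\[
\|v-v_j\|^2\le\lambda_{j+1}^2N^2\le\sigma_jN^2,\qquad \int_{K_j}|v_i'|^2\le\frac{B_i}{B_j}N^2 .
\]
The function $v_{i+1}'-v_i'$ vanishes outside $K_i$. In each space cell of generation $i+1$ it has mean zero and is even about the centre. Hence $v_{i+1}-v_i$ vanishes at the endpoints of that cell and has mean zero in it. Its primitive $G_i(x)=\int_0^x(v_{i+1}-v_i)$ therefore vanishes outside $K_i$, and by Lemma~\ref{lem:scales}(i)
\[
\|G_i\|\le\lambda_{i+1}^2\|v_{i+1}'-v_i'\|\le2\lambda_{i+1}^2B_{i+1}N\le2\tau_iN .
\]

For $t\in J$ define
\begin{align*}
z&=v_j+\sum_{i=j}^{k-1}\chi_i\,(v_{i+1}-v_i)\\
&=(1-\chi_j)v_j+\sum_{i=j+1}^{k-1}(\chi_{i-1}-\chi_i)v_i+\chi_{k-1}v_k .
\end{align*}
This is a convex combination, and $z(\cdot,t_0)=v_j$. We have $z_t=F_x$ with $F=\sum_i\chi_i'G_i$. At each instant at most one term of $F$ is non-zero, so $\|F(t)\|\le CN$. By \eqref{eq:values}, $p_k=2$ wherever $F\neq0$.

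Outside $K_j$ we have $z_x=v'$. Consider a point of $K_j\times J$ where $z_x\ne0$. It lies in $K_i\times(T_0\setminus T_i)$ for some $i\le k$, so that $p_k=2$ there, or else it lies in $K_k\times T_k$. Since $|T_{i-1}\cap J|=\sigma_jA_{j-1}/A_{i-1}$, convexity and \eqref{eq:ratios} yield
\[
\iint_{K_j\times J}z_x^2\le\sigma_jN^2\Bigl(1+2\sum_{i>j}\ \prod_{l=j}^{i-1}\frac{b_{l+1}}{a_l}\Bigr)\le3\sigma_jN^2 .
\]

Multiply $(u_k-z)_t=(\Phi_k-F)_x$ by $u_k-z$. For $t_0<t<t_2$ we get
\begin{multline*}
\frac12\|u_k(t)-z(t)\|^2+D_k\bigl([0,1]\times(t_0,t)\bigr)\\
=\frac12\|v-v_j\|^2+\int_{t_0}^t\!\!\int_0^1\bigl(\Phi_kz_x+F\,(\partial_xu_k-z_x)\bigr).
\end{multline*}
The estimate follows from Young's inequality with the exponent $p_k$. When $\gamma\ne2$, we leave the integral of $\Phi_kz_x$ over $K_k\times T_k$ as it is.

If $j=1$ and $t_0=0$, then $v=\Lambda g$. Each $v_i$ is monotone in the cells of generation $2$ and agrees with $v$ at their endpoints. This gives the bound for $z-u_0$. The bound for $z_x$ is read off from the formula for $v_i'$.
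\end{proof}

The second construction moves a given flux into the windows. Let $I$ be a space cell of generation $j\ge2$. For $x\in I\setminus K_j$ the value $r(t)=p'(x,t)$ does not depend on $x$. It equals $\beta'$ on $T_{j-1}$. For $t\notin T_{j-1}$ we have $p'(\cdot,t)=r(t)$ in all of $I$. For a function $f=f(t)$ put
\[
E(f)=\lambda_j\int_0^T|f|^{r(t)}\ud t .
\]
On $T_{j-1}$ let $\bar f$ and $\hat f$ be the step functions formed by the averages of $f$ and of $|f|$ over the time cells of generation $j$. Write $h_i=A_i1_{T_i}$.

\begin{lem}\label{lem:windows}
Let $2\le j\le k$ and $E(f)<\infty$. In $I\times(0,T)$ there is a function $\psi=\sum_{i=j}^k\xi_i(x)P_i(t)$, with $P_i$ absolutely continuous and zero outside $T_{j-1}$, such that
\[
f+\psi_t=F^\circ+F^*,\qquad F^*=\xi_kh_k\bar f/A_{j-1},
\]
and the following statements hold.
\begin{enumerate}
\item[(a)] $F^\circ=0$ on $K_k\times T_k$, and $p=\beta$ at the points of $I\times T_{j-1}$ where $F^\circ\neq0$.
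\item[(b)] $\iint_{I\times(0,T)}\bigl(|F^\circ|^{p'}+|F^*|^{\beta'}\bigr)\le CE(f)$.
\item[(c)] $|\psi|+\lambda_j^{-1}|\psi_x|+|\psi_{xx}|\le C\eps_j\hat f$ in $I\times T_{j-1}$, and
\[
\iint_{I\times T_{j-1}}(\eps_j\hat f)^\beta\le\delta_jE(f)^{\beta-1}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Let $f_{j-1}=f$. For $i\ge j$ let $f_i=f$ outside $T_{j-1}$ and $f_i=h_i\bar f/A_{j-1}$ on $T_{j-1}$. The difference $f_i-f_{i-1}$ vanishes outside $T_{i-1}$ and has mean zero in each time cell of generation $i$. Hence $P_i(t)=\int_0^t(f_i-f_{i-1})$ vanishes outside $T_{j-1}$, and $|P_i|\le2\sigma_iA_i\hat f$. This gives the pointwise bound in (c). By H\"older's inequality in each time cell, and since $\beta\ge\beta'$,
\[
\int_{T_{j-1}}\hat f^\beta\ud t\le\sigma_j^{2-\beta}\Bigl(\int_{T_{j-1}}|f|^{\beta'}\ud t\Bigr)^{\beta-1}\le\sigma_j^{2-\beta}\bigl(E(f)/\lambda_j\bigr)^{\beta-1}.
\]
This completes the proof of (c).

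Outside $T_{j-1}$ we have $F^\circ=f$ and $F^*=0$. On $T_{j-1}$,
\[
f+\psi_t=(1-\xi_j)f+\sum_{i=j}^{k-1}(\xi_i-\xi_{i+1})f_i+\xi_kf_k .
\]
The last term is $F^*$. The other terms vanish outside the sets $(I\setminus K_{i+1})\times T_i$, where $j-1\le i<k$. So (a) follows from \eqref{eq:values}. Finally,
\[
\int_{T_{j-1}}|f_i|^{\beta'}\le\Bigl(\frac{A_i}{A_{j-1}}\Bigr)^{\beta'-1}\int_{T_{j-1}}|f|^{\beta'},\qquad
|2K_i\cap I|=2\lambda_j\frac{B_{j-1}}{B_i}.
\]
Thus (b) follows from convexity and from $\sum_{i\ge j}\prod_{l=j}^ia_l^{\beta'-1}/b_l\le1$, which is a consequence of \eqref{eq:ratios}.
\end{proof}

\section{The irregular exponent}

We begin by separating the three limits. Set
\[
X(u)=\frac1{\tau_1}\int_{T_1}\int_0^1u\,g\ud x\ud t .
\]

\begin{prop}\label{prop:separate}
The parameters $\sigma_1$, $\Lambda$ and $R$ can be chosen so that
\[
X(u^-)\ge\tfrac34\Lambda,\qquad |X(u^+)|\le\tfrac14\Lambda,
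\]
and so that, for $\gamma=1+s$,
\begin{equation}\label{eq:loss}
\liminf_{k\to\infty}D_k(K_k\times T_k)>0 .
\end{equation}
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:walls} with $j=1$ and $t_0=0$. Here $p(\cdot,0)=2$, so $e\le C\Lambda^2$. As $X(u_0)=\Lambda$, we obtain
\begin{equation}\label{eq:frozen}
X(u_k)\ge\Lambda-C\Lambda(\sigma_1^{1/2}+\lambda_2)-C\mathcal R^{1/2}.
\end{equation}

Next apply Lemma~\ref{lem:windows} with $j=2$ and $f=1_{T_1}/\tau_1$ in every space cell of generation $2$. The pieces form one function $\psi$ on $Q$, and the numbers $E(f)$ add up to $\tau_1^{1-\beta'}$. Let $G(x)=\int_0^xg$. The function $(G\psi)_x$ is Lipschitz and has compact support in $Q$. Using it as a test function, we find
\[
-\iint_Q G\,\psi_t\,\partial_xu_k=\iint_Q\Phi_k\,(G\psi)_{xx}.
\]
Since $X(u_k)=-\iint_QGf\,\partial_xu_k$, this reads
\[
X(u_k)=-\iint_QG\,(F^\circ+F^*)\,\partial_xu_k-\iint_Q\Phi_k\,(G\psi)_{xx}.
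\]
Outside $K_k\times T_k$ we have $p_k=\beta$ wherever $F^\circ+F^*\neq0$. H\"older's inequality, parts (b) and (c) of the lemma, and $D_k(Q)\le\frac12\Lambda^2$ now give
\begin{equation}\label{eq:flat}
|X(u_k)|\le C\tau_1^{-1/\beta}\Lambda^{2/\beta}+C\Lambda^2\eps_2/\tau_1+C\mathcal R',
\end{equation}
where $\mathcal R'=0$ if $\gamma=\beta$, and $\mathcal R'=\tau_1^{-1}A_k\iint_{K_k\times T_k}|\partial_xu_k|$ otherwise.

Fix $\sigma_1$ so that $C\sigma_1^{1/2}\le\frac18$ in \eqref{eq:frozen}. Since $\beta>2$, we can then fix $\Lambda$ so that the first term on the right in \eqref{eq:flat} is at most $\frac18\Lambda$. Finally fix $R$ so large that the construction and Lemma~\ref{lem:scales} apply, and that the terms containing $\lambda_2$ and $\eps_2$ are at most $\frac18\Lambda$ each. Then
\begin{equation}\label{eq:both}
X(u_k)\ge\tfrac34\Lambda-C\mathcal R^{1/2},\qquad |X(u_k)|\le\tfrac14\Lambda+C\mathcal R' .
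\end{equation}
This proves the claims about $u^-$ and $u^+$.

Let $\gamma=1+s$ and $\omega_k=D_k(K_k\times T_k)$. We have $|K_k\times T_k|\le CB_k^{-\gamma}$ and $A_k^{\gamma'}=B_k^\gamma$. So H\"older's inequality yields
\[
\mathcal R\le C\Lambda\,\omega_k^{1/\gamma'},\qquad \mathcal R'\le C\tau_1^{-1}\omega_k^{1/\gamma}.
\]
If $\omega_k\to0$ along a subsequence, the two inequalities in \eqref{eq:both} contradict each other.
\end{proof}

The parameters are now fixed. We show next that no energy concentrates on $S$ for the two extreme values of $\gamma$.

\begin{prop}\label{prop:energy}
The functions $u^-$ and $u^+$ obey the energy equality for every $t\in[0,T]$.
\end{prop}

\begin{proof}
Each $u_k$ obeys the energy equality. By Lemma~\ref{lem:limit} it is enough to show that
\begin{align}
\lim_{j\to\infty}\ \sup_{k>j}D_k\bigl([0,1]\times T_j\bigr)&=0\quad\text{if }\gamma=2,\label{eq:holetime}\\
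\lim_{j\to\infty}\ \sup_{k\ge j}D_k\bigl(K_j\times(0,T)\bigr)&=0\quad\text{if }\gamma=\beta.\label{eq:holespace}
\end{align}
Indeed, since $2K_{j+1}\subset K_j$, either statement implies that $\Phi_k\partial_xu_k\to\Phi u_x$ in $L^1(Q)$.

\emph{The case $\gamma=2$.} Let $J$ be a time cell of generation $j<k$. Choose $t_0$ in its first third so that, in the notation of Lemma~\ref{lem:walls},
\[
\sigma_je\le3D_k\bigl([0,1]\times(J\setminus T_j)\bigr).
\]
The window of $J$ lies in $(t_0,t_2)$. Apply the lemma and sum over the cells:
\[
D_k\bigl([0,1]\times T_j\bigr)\le C\,D_k\bigl([0,1]\times(T_{j-1}\setminus T_j)\bigr).
\]
Adding $C$ times the left-hand side to both sides, we get
\[
D_k\bigl([0,1]\times T_j\bigr)\le\frac C{C+1}\,D_k\bigl([0,1]\times T_{j-1}\bigr).
\]
Iteration proves \eqref{eq:holetime}.

\emph{The case $\gamma=\beta$.} Let $I$ be a space cell of generation $j$, where $2\le j\le k$. Choose points $x^-$ and $x^+$ in its first and last third so that $f^\pm=\Phi_k(x^\pm,\cdot)$ satisfy
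\begin{equation}\label{eq:typical}
E(f^\pm)\le C\,D_k\bigl((I\setminus K_j)\times(0,T)\bigr).
\end{equation}
Let $\psi^\pm$ be the functions that Lemma~\ref{lem:windows} assigns to $f^\pm$. Let $l^\pm(x)$ be affine, with $l^\pm(x^\pm)=1$ and $l^\pm(x^\mp)=0$. In $U=(x^-,x^+)\times(0,T)$ define
\[
\Psi=\sum_\pm l^\pm(x)\Bigl(\int_0^tf^\pm+\psi^\pm\Bigr),\qquad w=\Psi_x,\qquad F=\Psi_t .
\]
Then $w_t=F_x$, $w(\cdot,0)=0$, and $F=\Phi_k$ at $x=x^\pm$. Also $w_x=\sum_\pm(l^\pm\psi^\pm)_{xx}$. Since $p_k=\beta$ on $2K_k\times T_k$, Lemma~\ref{lem:windows} gives
\[
\iint_U|F|^{p_k'}\le C\sum_\pm E(f^\pm),\qquad
\iint_U|w_x|^\beta\le C\delta_j\sum_\pm E(f^\pm)^{\beta-1}.
\]
Multiply $(u_k-w)_t=(\Phi_k-F)_x$ by $u_k-w$ and integrate over $U$. There are no lateral terms, and so
\[
D_k(U)\le\frac12\int_Iu_0^2+\iint_U\bigl(F\,\partial_xu_k+(\Phi_k-F)\,w_x\bigr).
\]
Use Young's inequality with the exponent $p_k$, together with $|w_x|^{p_k}\le1+|w_x|^\beta$, and sum over the cells. By \eqref{eq:typical} the numbers $E(f^\pm)$ add up to at most $C\Lambda^2$, and $\beta-1>1$. Hence
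\begin{multline*}
D_k\bigl(K_j\times(0,T)\bigr)\le C\,D_k\bigl((K_{j-1}\setminus K_j)\times(0,T)\bigr)\\
+C\Lambda^2|K_{j-1}|+C\delta_j\Lambda^{2(\beta-1)} .
\end{multline*}
The last two terms tend to zero as $j\to\infty$. Filling the hole as before, we see that the suprema $d_j$ in \eqref{eq:holespace} satisfy $d_j\le\frac C{C+1}d_{j-1}+o(1)$. As they are bounded, $d_j\to0$.
\end{proof}

It is clear from Lemma~\ref{lem:limit} that the limits satisfy \eqref{eq:weak} for smooth test functions. A general test function need not be admissible for $p_k$, and a separate argument is required.

\begin{prop}\label{prop:W}
The functions $u^-$, $u^\circ$ and $u^+$ are $W$-solutions.
\end{prop}

\begin{proof}
Let $u$ be one of them, and put
\[
L(\vp)=\iint_Q(u\vp_t-\Phi\vp_x)+\int_0^1u_0\,\vp(\cdot,0).
\]
Let $\vp\in W$, with $\vp_t\in L^2(Q)$ and $\vp(\cdot,T)=0$. By truncation we may assume that $\vp$ is bounded. If $\vp_x$ is bounded on $2K_j\times(0,T)$ for some $j$, then $\vp$ is admissible for $u_k$ when $k\ge j$, and Lemma~\ref{lem:limit} gives $L(\vp)=0$.

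\emph{Step 1.} Fix $j\ge2$. In each space cell $I$ of generation $j$ choose $x^-$ and $x^+$ in the first and last third, so that $\vp(x^\pm,\cdot)$ is absolutely continuous, vanishes at $T$, and satisfies
\[
\lambda_j\int_0^T|\vp_t(x^\pm,t)|^2\ud t\le3\iint_{I\times(0,T)}|\vp_t|^2 .
\]
Write $U_I=(x^-,x^+)\times(0,T)$. Let $\vp^j$ be obtained from $\vp$ by affine interpolation in $x$ in each $U_I$. Then $L(\vp^j)=0$ by the remark above.

The difference $\vp-\vp^j$ is bounded and is supported in $K_{j-1}\times[0,T]$. Its time derivative tends to zero in $L^2(Q)$ as $j\to\infty$. Also $\Phi\vp_x\in L^1(Q)$. It follows that
\[
L(\vp)=\lim_{j\to\infty}\sum_I\iint_{U_I}\Phi\,\vp^j_x=\lim_{j\to\infty}\sum_I\iint_{U_I}f_I\,\vp_x,
\]
where $f_I(t)$ is the average of $\Phi(\cdot,t)$ over $(x^-,x^+)$. In $I$ we have $r(t)\le p'(x,t)$. So Jensen's inequality shows that
\begin{equation}\label{eq:smallflux}
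\sum_IE(f_I)\le C\iint_{K_{j-1}\times(0,T)}\bigl(1+|\Phi|^{p'}\bigr)\to0\qquad(j\to\infty).
\end{equation}

\emph{Step 2.} Apply Lemma~\ref{lem:windows} to $f_I$, with any $k\ge j$. Two integrations by parts give $\iint_{U_I}\psi_t\vp_x=\iint_{U_I}\psi_x\vp_t$. Hence
\[
\iint_{U_I}f_I\,\vp_x=\iint_{U_I}F^\circ\vp_x-\iint_{U_I}\psi_x\vp_t+\iint_{U_I}F^*\vp_x .
\]
After summation over $I$, the first two terms tend to zero as $j\to\infty$, uniformly in $k$. For the first, use $|F^\circ\vp_x|\le|F^\circ|^{p'}+|\vp_x|^p$, part (b) of the lemma and \eqref{eq:smallflux}. For the second, part (c) shows that $\psi_x\to0$ in $L^\beta(Q)$, hence in $L^2(Q)$. It remains to prove that the third term tends to zero as $k\to\infty$, for fixed $j$ and $I$.

\emph{Step 3.} Let
\[
m(t)=\Bigl|\int_I\xi_k\vp_x\ud x\Bigr|=\Bigl|\int_I\xi_k'\,\vp\ud x\Bigr| .
\]
The step function $\bar f_I$ is bounded, so it suffices to show that $\int h_km\ud t\to0$. The function $m$ is absolutely continuous, and
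\[
\int_0^T|m'|\ud t\le C\ell_k^{-1}\|\vp_t\|_{L^1(Q)} .
\]
Both $h_k$ and $h_{k-2}$ vanish outside $T_{k-2}$, and both have the integral $\sigma_{k-1}A_{k-2}$ over each time cell of generation $k-1$. Hence the primitive of $h_k-h_{k-2}$ is bounded by $\sigma_{k-1}A_{k-2}$ and vanishes at $0$ and $T$. Consequently
\begin{align*}
\int_0^Th_km\ud t
&\le A_{k-2}\iint_{2K_k\times T_{k-2}}|\vp_x|+C\,\frac{\sigma_{k-1}A_{k-2}}{\ell_k}\,\|\vp_t\|_{L^1(Q)}\\
&\le C\Bigl(\frac{A_{k-2}}{B_k}\Bigr)^{1/2}\|\vp_x\|_{L^2(Q)}+C\,\frac{\sigma_{k-1}A_k}{\ell_k}\,\|\vp_t\|_{L^1(Q)} .
\end{align*}
By Lemma~\ref{lem:scales}(iii) this tends to zero.
\end{proof}

We return to the domain $\Om\subset\R^n$ and collect the results.

\begin{theo}\label{thm:main}
Let $n\ge1$, $\beta>2$ and $T>0$. Let $\Om$ be an interval if $n=1$ and the annulus \eqref{eq:annulus} if $n\ge2$. There are an exponent $p:\Om_T\to\{2,\beta\}$ with $H=W$ and a datum $u_0\in C_0^\infty(\Om)$, for which \eqref{eq:problem} has three different solutions
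\[
u^-,\ u^+,\ u^\circ\in C([0,T];L^2(\Om))\cap L^\infty(\Om_T).
\]
Each is both a $W$-solution and an $H$-solution. The solutions $u^-$ and $u^+$ obey \eqref{eq:energy} for every $t\in[0,T]$. For $u^\circ$ the left-hand side of \eqref{eq:energy} never exceeds the right-hand side, and it is strictly smaller at $t=T$.
\end{theo}

\begin{proof}
For $n=1$ we may take $\Om=(1,2)$, since $(x,t)\mapsto(cx,c^2t)$ together with $u\mapsto cu$ preserves the form of the equation.

First we check that $H=W$. Let $v\in W$, not necessarily radial. By truncation we may assume that $v$ is bounded. Since $|T_j|\to0$, we may also assume that $v$ vanishes for $t\in T_j$, for some $j$. In each of the finitely many remaining time intervals, $p$ is a step function of $|y|$ alone, and it is constant near $\partial\Om$.

By a partition of unity in space we need only approximate $v$ in a region where $p$ is constant, which is classical, or near one sphere across which $p$ jumps. In the latter case replace $v(y,t)$ by $v(\mu y,t)$. Here $\mu\to1$ from the side for which the new gradient is in $L^\beta$ slightly beyond the region $\{p=\beta\}$. These functions converge to $v$ in $W$, and each of them is the limit in $W$ of its mollifications. Thus $v\in H$.

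By Proposition~\ref{prop:W} the three functions are $W$-solutions, and hence also $H$-solutions. By Proposition~\ref{prop:separate}, $u^-\neq u^+$. By Proposition~\ref{prop:energy} both obey \eqref{eq:energy}.

Finally, let $\gamma=1+s$. The energy inequality for $u^\circ$ follows from Lemma~\ref{lem:limit} and Fatou's lemma. At $t=T$ we apply Fatou's lemma in
\[
\tfrac12\|u_k(T)\|^2+D_k\bigl(Q\setminus(K_k\times T_k)\bigr)=\tfrac12\|u_0\|^2-D_k(K_k\times T_k).
\]
By \eqref{eq:loss} the resulting inequality is strict. In particular, $u^\circ$ differs from both $u^-$ and $u^+$.
\end{proof}

\section{Special cases}\label{sec:special}

We first consider the notion of solution that goes back to Lichnewsky and Temam \cite{LT78}; see also \cite{BDM13}. A function $u\in W\cap C([0,T];L^2(\Om))$ is a \emph{variational solution} if
\begin{multline}\label{eq:variational}
\int_0^t\!\!\int_\Om\Bigl(\frac{|\nabla\phi|^p-|\nabla u|^p}{p}+\phi_t\,(\phi-u)\Bigr)\\
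\ge\frac12\int_\Om|\phi(\cdot,t)-u(\cdot,t)|^2-\frac12\int_\Om|\phi(\cdot,0)-u_0|^2
\end{multline}
for all $t\in[0,T]$ and all $\phi\in W\cap C([0,T];L^2(\Om))$ with $\phi_t\in L^2(\Om_T)$. The integrand $|\zeta|^{p}/p$ is strictly convex in $\zeta$, but this does not help.

\begin{cor}\label{cor:variational}
The three functions in Theorem~\ref{thm:main} are variational solutions with the same datum.
\end{cor}

\begin{proof}
Test \eqref{eq:weak} with $\phi$ times a cutoff function of time. By the continuity of $u$ in $L^2(\Om)$,
\[
\int_\Om u\phi\,\Big|_0^t=\int_0^t\!\!\int_\Om\bigl(u\phi_t-|\nabla u|^{p-2}\nabla u\cdot\nabla\phi\bigr).
\]
Combine this with the energy inequality for $u$ and with the identity $\frac12\int_\Om\phi^2\big|_0^t=\int_0^t\!\int_\Om\phi\phi_t$. The right-hand side of \eqref{eq:variational} is then at most
\[
\int_0^t\!\!\int_\Om\bigl(\phi_t(\phi-u)+|\nabla u|^{p-2}\nabla u\cdot\nabla(\phi-u)\bigr),
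\]
and convexity finishes the proof.
\end{proof}

Second, the windows in our example must both open and close. If the exponent only increases with time, no regularity is needed for uniqueness. This is an elementary consequence of the exponential time convolution \cite{Nau84}. We use the sign of its time derivative in the same way as the uniqueness proof in \cite[Section 3]{LP12}.

\begin{prop}\label{prop:monotone}
Let $p$ be measurable, with $1<\alpha\le p\le\beta<\infty$, and let $t\mapsto p(x,t)$ be non-decreasing for every $x\in\Om$. Then \eqref{eq:problem} has at most one $W$-solution.
\end{prop}

\begin{proof}
Let $u$ and $v$ be $W$-solutions and $z=u-v$. For a function $f$ put
\[
f^\eps(x,t)=\frac1\eps\int_t^Te^{(t-t')/\eps}f(x,t')\ud t' .
\]
Jensen's inequality and the monotonicity of $p$ give
\[
|\nabla z^\eps|^p\le1+(|\nabla z|^p)^\eps .
\]
The right-hand side converges in $L^1(\Om_T)$ as $\eps\to0$. So $z^\eps\to z$ in $W$, by Vitali's theorem. Moreover $z^\eps(\cdot,T)=0$ and $\eps\,\partial_tz^\eps=z^\eps-z\in L^2(\Om_T)$. Thus $z^\eps$ is a test function, and
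\begin{multline*}
\iint_{\Om_T}\bigl(|\nabla u|^{p-2}\nabla u-|\nabla v|^{p-2}\nabla v\bigr)\cdot\nabla z^\eps
=\iint_{\Om_T}z\,\partial_tz^\eps\\
=-\frac12\int_\Om z^\eps(\cdot,0)^2-\eps\iint_{\Om_T}|\partial_tz^\eps|^2\le0 .
\end{multline*}
Letting $\eps\to0$ and using strict monotonicity, we get $\nabla u=\nabla v$. Hence $u=v$.
\end{proof}

\begin{thebibliography}{DNR12}

\bibitem[AZ10]{AZ10}
Yu.~A. Alkhutov and V.~V. Zhikov.
Existence theorems for solutions of parabolic equations with variable order of nonlinearity.
\emph{Proc. Steklov Inst. Math.}, 270:15--26, 2010.

\bibitem[AZ14]{AZ14}
Yu.~A. Alkhutov and V.~V. Zhikov.
Existence and uniqueness theorems for solutions of parabolic equations with a variable nonlinearity exponent.
\emph{Sb. Math.}, 205(3):307--318, 2014.

\bibitem[BDS20]{BDS20}
A.~Kh. Balci, L.~Diening, and M.~Surnachev.
New examples on Lavrentiev gap using fractals.
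\emph{Calc. Var. Partial Differential Equations}, 59, Paper No.~180, 2020.

\bibitem[BDM13]{BDM13}
V.~B\"ogelein, F.~Duzaar, and P.~Marcellini.
Parabolic systems with $p,q$-growth: a variational approach.
\emph{Arch. Ration. Mech. Anal.}, 210:219--267, 2013.

\bibitem[Bre73]{Bre73}
H.~Brezis.
\emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}.
North-Holland, Amsterdam, 1973.

\bibitem[BGS21]{BGS21}
M.~Bul\'i\v{c}ek, P.~Gwiazda, and J.~Skrzeczkowski.
Parabolic equations in Musielak--Orlicz spaces with discontinuous in time $N$-function.
\emph{J. Differential Equations}, 290:17--56, 2021.

\bibitem[DNR12]{DNR12}
L.~Diening, P.~N\"agele, and M.~R\r{u}\v{z}i\v{c}ka.
Monotone operator theory for unsteady problems in variable exponent spaces.
\emph{Complex Var. Elliptic Equ.}, 57(11):1209--1231, 2012.

\bibitem[DL26]{DL26}
H.~Dong and Z.~Li.
On one-space dimensional parabolic equations with measurable coefficients: Sobolev estimates and the Alexandrov maximum principle.
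arXiv:2609.25568, 2026.

\bibitem[Far03]{Far03}
D.~Faraco.
Milton's conjecture on the regularity of solutions to isotropic equations.
\emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 20(5):889--909, 2003.

\bibitem[LT78]{LT78}
A.~Lichnewsky and R.~Temam.
Pseudosolutions of the time-dependent minimal surface problem.
\emph{J. Differential Equations}, 30(3):340--364, 1978.

\bibitem[LP12]{LP12}
P.~Lindqvist and M.~Parviainen.
Irregular time dependent obstacles.
\emph{J. Funct. Anal.}, 263(8):2458--2482, 2012.

\bibitem[Nau84]{Nau84}
J.~Naumann.
\emph{Einf\"uhrung in die Theorie parabolischer Variationsungleichungen}.
Teubner, Leipzig, 1984.

\bibitem[Sim87]{Sim87}
J.~Simon.
Compact sets in the space $L^p(0,T;B)$.
\emph{Ann. Mat. Pura Appl. (4)}, 146:65--96, 1987.

\bibitem[Wid71]{Wid71}
K.-O. Widman.
H\"older continuity of solutions of elliptic systems.
\emph{Manuscripta Math.}, 5:299--308, 1971.

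\bibitem[Zhi95]{Zhi95}
V.~V. Zhikov.
On Lavrentiev's phenomenon.
\emph{Russian J. Math. Phys.}, 3(2):249--269, 1995.

\bibitem[ZP10]{ZP10}
V.~V. Zhikov and S.~E. Pastukhova.
Lemmas on compensated compactness in elliptic and parabolic equations.
\emph{Proc. Steklov Inst. Math.}, 270:104--131, 2010.

\end{thebibliography}

\end{document}
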